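# Failure of Wiener's criterion for the $p$-parabolic equation when $1<p\le 2n/(n+1)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avelin and Parviainen recently proved a Wiener criterion for $u_t=\Delta_pu$ in arbitrary space-time domains when $p>2n/(n+1)$, $p\neq2$. We show that no criterion of this kind exists in the remaining range $1<p\le 2n/(n+1)$. In that range a boundary point can be irregular for two open sets and regular for their intersection. We also show that, in the same range, the Wiener test for cylinders fails in both directions for $u_t=\operatorname{div}(a|\nabla u|^{p-2}\nabla u)$, with $a(x,t)$ continuous and arbitrarily close to $1$.

## 1. Introduction

Throughout, $n\ge2$, $p_c=2n/(n+1)$, $o=(0,0)\in\mathbb R^{n+1}$ and $Q=B_1\times(-1,1)$. We consider

$$u_t=\Delta_pu:=\operatorname{div}(|\nabla u|^{p-2}\nabla u)\tag{1}$$

and, for a measurable coefficient $\frac12\le a(x,t)\le2$,

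$$u_t=\operatorname{div}(a|\nabla u|^{p-2}\nabla u).\tag{2}$$

A boundary point $\xi$ of a bounded open set $\Theta\subset\mathbb R^{n+1}$ is *regular* for (1) if the upper Perron solution $\overline Hf$ tends to $f(\xi)$ at $\xi$ for every $f\in C(\partial\Theta)$. For closed $F\subset\mathbb R^n$ put

$$\mathcal W_q(F)=\int_0^1\left(\frac{\operatorname{cap}_p(F\cap\overline B_r,B_{2r})}{r^{n-p}}\right)^q\frac{dr}r,\qquad \mathcal W=\mathcal W_{1/(p-1)}.$$

### Known results

By Maz'ya [M] and Kilpeläinen–Malý [KM], for $p\le n$ the point $0\in\partial\Omega$ is regular for $p$-harmonic functions if and only if $\mathcal W(\Omega^c)=\infty$. The same test decides regularity for (1) on the lateral boundary of a cylinder [KL, BBGP].

For general space-time domains, Evans and Gariepy [EG] proved the Wiener criterion when $p=2$. For $p\ne2$ the problem was raised by Björn, Björn, Gianazza and Parviainen [BBGP], who characterized regularity by families of barriers. Kurkinen [K] extended that characterization to equations in non-divergence form.

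The best result to date is due to Avelin and Parviainen [AP]. For $p>p_c$, $p\ne2$, they prove that $o$ is regular if and only if a certain series diverges at every obstacle height. Its $j$th term is the value at $o$ of a capacitary potential of a portion of $\Theta^c\cap\{-2^{2-j}\le t\le-2^{1-j}\}$. They also give an equivalent series built from intrinsic capacities in the same time slabs. Their criteria do not cover $1<p\le p_c$.

For equations such as (2) in cylinders, $\mathcal W(\Omega^c)=\infty$ is sufficient for regularity when $p>p_c$, $p\neq 2$ [GLL, GL1]. Skrypnik [S] proved sufficiency and necessity results in this range under additional restrictions. For $p\le p_c$, Gianazza and Liao [GL2] obtained a sufficient condition of Wiener type with a larger exponent.

### New results

**Theorem 1.** *Let $1<p\le p_c$. There are compact sets $E_1,E_2\subset Q$ with $E_1\cap E_2=\{o\}$ such that, for equation (1):*

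- *(a) $o$ is irregular for $Q\setminus E_1$ and for $Q\setminus E_2$;*
- *(b) $o$ is regular for $Q\setminus(E_1\cup E_2)$;*
- *(c) for each $C>1$ and all small $s>0$, the slab $\{-Cs\le t\le -s\}$ meets at most one of $E_1,E_2$.*

To state the consequence, define a *Wiener test* to be a family of numbers $c_j(E,\lambda)\in[0,\infty)$, indexed by $j\in\mathbb N$, closed sets $E\subset\mathbb R^{n+1}$ and heights $\lambda>0$. We require it to be nondecreasing in $\lambda$ and to satisfy at least one of the following conditions for some $C>1$.

- **(S)** Subadditivity: $c_j(E\cup E',\lambda)\le C\big(c_j(E,C\lambda)+c_j(E',C\lambda)\big)$.
- **(L)** Locality in time: there are positive $s_j\to0$ such that $c_j(E,\lambda)$ depends on $E$ only through $E\cap\{-Cs_j\le t\le -s_j\}$.

The test is *valid* if, for every bounded open $\Theta$ with $o\in\partial\Theta$, the point $o$ is regular exactly when $\sum_jc_j(\Theta^c,\lambda)=\infty$ for all $\lambda>0$.

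Condition (S) covers every weighted sum of a fixed power of subadditive capacities of $E\cap G_j$, for arbitrary prescribed sets $G_j$. In particular it covers the test of [EG]. Condition (L) places no restriction on the form of the terms, and it covers both tests of [AP].

**Corollary 2.** *Let $n\geq2$ and $p>1$. A valid Wiener test for (1) exists if and only if $p>2n/(n+1)$.*

*Proof.* Existence for $p>p_c$ is given by [AP] and [EG]. Let $p\le p_c$ and suppose that a test is valid. By Theorem 1(a) and monotonicity in $\lambda$, the series for $Q\setminus E_1$ and $Q\setminus E_2$ converge for all small $\lambda$. Under (S), so does the series for $Q\setminus(E_1\cup E_2)$. The same holds under (L), because by (c) its $j$th term equals one of the other two $j$th terms for large $j$. This contradicts (b). ∎

For (2) in $\Omega\times(-1,1)$ with $0\in\partial\Omega$, call $o$ regular if, for every $f\in C^\infty(\mathbb R^{n+1})$, the weak solution with initial and lateral data $f$ tends to $f(o)$ at $o$.

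**Theorem 3.** *Let $1<p\le p_c$ and $0<\kappa\le\frac12$. Each of the following occurs for some bounded open $\Omega$ with $0\in\partial\Omega$ and some continuous $a$ with $|a-1|\le\kappa$:*

- *(i) $\mathcal W(\Omega^c)<\infty$, but $o$ is regular for (2);*
- *(ii) $\mathcal W(\Omega^c)=\infty$, but $o$ is irregular for (2).*

*If $p<p_c$ and $a$ is allowed to be discontinuous at the single point $o$, then in (ii) one can have $\mathcal W_q(\Omega^c)=\infty$ for some $q=q(n,p,\kappa)>1/(p-1)$.*

Thus Wiener's exponent $1/(p-1)$ cannot be reached in the setting of [GL2].

### Method

We follow the approach of [BBGP] and [K]: regularity is decided by a whole family of barriers, and the estimates come from radial profiles. A family is needed because multiplying a solution by a constant changes its time scale, and we exploit exactly this effect.

When $p<2$, a small bump dies out quickly on its own, but it survives much longer on top of a larger profile. So a set whose own influence is negligible can multiply the influence of another set by a fixed factor. When $p\le p_c$ this step can be repeated arbitrarily often. The resulting gains are added up along nested cylinders, as in the usual sufficiency proofs (compare [AP]).

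From now on $1<p\le p_c$.

## 2. Standard facts

We use the following results. For (F1) and (F2) see [L] and [D, Chapters IV and VI]. For (F3) see [KL, JLM, BBGP], and for (F4) see [BBGP, §3] and [KM].

**(F1)** Let $D\subset\mathbb R^n$ be bounded and open. Given smooth lateral data $f$ and bounded initial data, (2) has a unique weak solution with $u-f\in L^p(t_1,t_2;W_0^{1,p}(D))\cap C([t_1,t_2];L^2(D))$. Weak sub- and supersolutions obey the comparison principle.

**(F2)** Bounded weak solutions of (2) satisfy interior Hölder estimates that are uniform in $a$. In a ball or annulus, continuous data on the parabolic boundary are attained continuously.

**(F3)** For (1), locally uniform limits of solutions are solutions. Superparabolicity is a local property, and superparabolic functions obey the comparison principle in cylinders against continuous weak subsolutions. Continuous weak supersolutions are superparabolic. The Perron solutions $\underline Hf\le\overline Hf$ are solutions.

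**(F4)** The point $o\in\partial\Theta$ is regular if and only if there is a *barrier family*. This is a sequence of positive superparabolic functions $v_k$ in $\Theta$, each tending to $0$ at $o$, such that for every $l\in\mathbb N$ some $v_k$ has lower limit at least $l$ at all $\xi\in\partial\Theta$ with $|\xi|\ge1/l$. Regularity passes to open subsets that have $o$ on their boundary. For $\Theta=\Omega\times(-1,1)$, it is equivalent to $\mathcal W(\Omega^c)=\infty$.

In Section 5, "supersolution" means superparabolic function. In Section 6 it means weak supersolution, continuous in time with values in $L^2_{\rm loc}$, and inequalities hold almost everywhere. Sections 3 and 4 apply in both settings.

**Lemma 2.1.** *Let $D$ be a ball or an annulus, let $h\in C^\infty(\overline D)$, and let $f_i\to f$ weakly-star in $L^\infty(D)$. Let $u_i,u$ solve (1) in $D\times(0,\infty)$ with lateral data $h$ and initial data $f_i,f$. Then $u_i\to u$ locally uniformly in $D\times(0,\infty)$.*

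*Proof.* Fix $t_2>0$. The $u_i$ are uniformly bounded, and testing with $u_i-h$ bounds $\nabla u_i$ in $L^p(D\times(0,t_2))$. By (F2) and (F3), every subsequence has a further subsequence converging locally uniformly to a solution $\tilde u$.

With $X=W_0^{1,p}(D)\cap L^2(D)$ we have $\tilde u-h\in L^p(0,t_2;X)$ and $\tilde u_t\in L^{p'}(0,t_2;X')$. Hence $\tilde u\in C([0,t_2];L^2(D))$. For $\varphi\in C_c^\infty(D)$, the equation gives
$$\Big|\int_D(u_i(\cdot,t)-f_i)\varphi\,dx\Big|\le C_\varphi t^{1/p}$$
uniformly in $i$. So $\tilde u(\cdot,0)=f$, and $\tilde u=u$ by uniqueness. ∎

## 3. Radial barriers

Put
$$\alpha=\frac{n-p}{p-1},\qquad \theta=\frac n\alpha,\qquad y=|x|^{-\alpha},\qquad \tau(y)=\int_1^ys^{-\theta}\,ds .$$
The assumption $p\le p_c$ says exactly that $\theta\le1$. Hence $\tau(y)\ge\log y$ for $y\ge1$, and **$\tau$ is unbounded**.

For $u=u(y,t)$ with $u_y>0$ and locally Lipschitz $a=a(y,t)$, the identity $(\alpha+1)(p-1)=n-1$ gives
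$$\operatorname{div}(a|\nabla u|^{p-2}\nabla u)=\alpha^py^{1+\theta}\big(a\,u_y^{p-1}\big)_y .\tag{3}$$
For $w>0$ and $Y>1$ write
$$A_Y=\{x:1\le y\le Y\},\qquad T(w,Y)=\frac{w^{2-p}\tau(Y)}{32\alpha^p}.$$

The first barrier shows that a perturbation of $wy$ persists for a time $T(w,Y)$.

**Lemma 3.1.** *Let $L=\tau(Y)\ge1$, $T=T(w,Y)$ and $0<|\varepsilon|\le\frac18$. Let $\chi(t)\ge0$ be continuous, and suppose that on $A_Y\times[-T,T]$*
$$\frac{a_y}{\varepsilon}\ge\frac{256\,\chi(t)\,y^{-\theta}}{L},\qquad |b(t)|\le1,\qquad Tb'(t)=4\chi(t)-\tfrac14 .$$
*Then*
$$U=w(y-8)+\varepsilon w\Big[y\Big(b(t)-\frac{\tau(y)}L\Big)-2\Big]\tag{4}$$
*is a subsolution of (2) in the interior of this set if $\varepsilon>0$, and a supersolution if $\varepsilon<0$.*

*Proof.* On $A_Y$ we have $y^{1-\theta}=1+(1-\theta)\tau(y)\le2L$. Thus $0\le(y\tau)'\le3L$, and so $w/2\le U_y\le3w/2$. Also $U_{yy}=-\varepsilon w(2-\theta)y^{-\theta}/L$.

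We have $U_y^{p-1}\ge w^{p-1}/2$, $U_y^{p-2}\le2w^{p-2}$ and $a(p-1)(2-\theta)\le4$. Hence (3) gives
$$\frac1\varepsilon\operatorname{div}(a|\nabla U|^{p-2}\nabla U)\ge\frac{\alpha^pw^{p-1}y}{L}(128\chi-8)=\frac{wy}T\Big(4\chi-\frac14\Big)=\frac{U_t}\varepsilon .\qquad∎$$

The second barrier is a moving front. Let
$$\beta=\frac\theta{p-1}=\frac n{n-p}>1,\qquad\phi(\xi)=\int_0^\xi(1+s)^{-\beta}ds .$$
Then $\phi'(0)=1$ and
$$2^{-\beta}\min\{\xi,1\}\le\phi(\xi)\le\min\{\xi,1/(\beta-1)\}.\tag{5}$$

**Lemma 3.2.** *There is $\gamma=\gamma(n,p)\geq1$ with the following property. Let $\omega>0$, let $R(t)\ge1$ be $C^1$, and put $Z=\omega R(t)\phi(y/R(t))$.*

- *(i) If $\frac d{dt}\tau(R)\ge-\omega^{p-2}/\gamma$, then $Z$ is a supersolution of (1) for $x\in\mathbb R^n$.*
- *(ii) If $\frac d{dt}\log R\le-\gamma\omega^{p-2}$, then $Z$ is a subsolution of (1) for $x\in B_1$.*

*Proof.* The function $Z$ extends as a $C^1$ function across $x=0$, and so does its flux
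$$|\nabla Z|^{p-2}\nabla Z=-(\alpha\omega)^{p-1}R^\theta(1+R|x|^\alpha)^{-\theta}x .$$
It therefore suffices to consider $x\ne0$. With $\xi=y/R$ and $\sigma=\xi/(1+\xi)$,
$$\Delta_pZ=-\alpha^p\theta\,\omega^{p-1}R^\theta\sigma^{1+\theta},\qquad Z_t=\omega R'\,(\phi-\xi\phi').$$
The quantity $\phi-\xi\phi'=\beta\int_0^\xi s(1+s)^{-\beta-1}ds$ lies between two positive multiples of $\sigma^2$.

Since $\theta\le1$, we have $\sigma^2\le\sigma^{1+\theta}$, which gives (i). For $y,R\ge1$ we have $R\sigma=Ry/(R+y)\ge\frac12$. Hence $R^\theta\sigma^{1+\theta}\le2R\sigma^2$, which gives (ii). ∎

Finally we need *separable barriers*. Let $\psi(y)\ge0$ be smooth with $\psi'>0$ on a compact annulus, and let $\mu(t)\ge0$ be Lipschitz. By (3), the following hold for some $c>0$ independent of $a$.

- If $\psi''>0$, $a_y\ge0$ and $\mu'\le c\mu^{p-1}$, then $\mu\psi$ is a subsolution.
- If $\psi''<0$, $a_y\le0$ and $\mu'\ge-c\mu^{p-1}$, then $\mu\psi$ is a supersolution.

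Since $p<2$, such a $\mu$ can pass between $0$ and $\mu_0$ in time $\mu_0^{2-p}/((2-p)c)$.

**Lemma 3.3.** *Given $Y>1$ and $\lambda>0$, there is $S_0>0$ with the following property. Suppose $a=a(y,t)$ with $a_y\ge0$. Let $v\ge0$ be a supersolution near $\overline B_1\times[t_1-S_0,t_2]$, with $v\ge\lambda$ on $\{y\ge Y\}\times[t_1-S_0,t_2]$. Then*
$$v\ge\frac\lambda{2Y}\big(\min\{y,Y\}-1\big)\quad\text{on }\overline B_1\times[t_1,t_2).$$

*Proof.* On $A_Y$ take $\psi=(y-1)+(y-1)^2/Y$, so that $y-1\le\psi\le2Y$. Compare $v$ with the subsolution $\mu\psi$, where $\mu$ increases from $0$ to $\lambda/(2Y)$ during $[t_1-S_0,t_1]$ and is constant afterwards. ∎

## 4. Cells

**Ladders.** Given $0<|\varepsilon|\le\frac18$, $N\ge1$, $y_*\ge32$ and $w_0>0$, define for $0\le k\le N$
$$Y_N=2^\alpha y_*,\quad \tau(Y_k)=4^{N-k}\tau(Y_N),\quad w_k=(1+\varepsilon/4)^kw_0,\quad T_k=T(w_k,Y_k).\tag{6}$$
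The $Y_k$ exist because $\tau$ is unbounded. Note that $\tau(Y_k)\ge1$ and $T_{k+1}<T_k/3$. We say that $v$ satisfies $(P_k)$ if
$$v\ge w_k(y-8)\quad\text{on }A_{Y_k}\times[-T_k,T_k).$$
Fix a point $x_*$ with $y(x_*)=y_*$. Then $(P_N)$ implies
$$v\ge g:=\tfrac12w_Ny_*\quad\text{in }\mathcal N:=\{\tfrac34y_*<y<Y_N\}\times(-T_N,T_N).\tag{7}$$

**Placing cells.** A *cell* consists of a cylinder $\mathcal C=\overline B_1\times[-S,S]$, a point $x_*\in B_1$, a ball $\overline B_\rho$ with $0<\rho\le|x_*|/2$, and an open neighbourhood $\mathcal N\subset\mathcal C$ of $(x_*,0)$. Its *elliptic size* is
$$e=(\rho/|x_*|)^\alpha<1.$$

Given a sequence of cells, we place the $j$th one by the map $\Phi_j(x,t)=(r_j(x-x_{*,j}),\,r_j^pt)$. This map preserves (1) and the form of (2). Let $\mathcal C_j$ and $\mathcal N_j$ be the images of the cylinder and of the neighbourhood. The scales $r_j$ are chosen successively, always so small that
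$$\mathcal C_1\subset\tfrac12Q,\qquad\mathcal C_{j+1}\subset\mathcal N_j,\qquad r_{j+1}\le r_j\rho_j/4,\qquad\operatorname{diam}\mathcal C_j\le1/j.\tag{8}$$
Put
$$F=\{0\}\cup\bigcup_j\overline B(-r_jx_{*,j},\,r_j\rho_j).$$

**Lemma 4.1.** *For $q>0$, $\mathcal W_q(F)<\infty$ if and only if $\sum_je_j^{q(p-1)}<\infty$.*

*Proof.* Let $d_j=r_j|x_{*,j}|$ and $s_j=r_j\rho_j$, so that $s_j\le d_j/2$ and $d_{j+1}\le s_j/4$. Since $p<n$, the relative capacity in $\mathcal W_q$ is comparable to the capacity in $\mathbb R^n$.

For $d_j/2\le r<d_{j-1}/2$, the set $F\cap\overline B_r$ is covered by two balls of radius $s_j$, so its capacity is at most $Cs_j^{n-p}$. For $r$ in the disjoint intervals $[2d_j,4d_j]$, its capacity is at least $cs_j^{n-p}$. Now integrate, using $(s_j/d_j)^{n-p}=e_j^{p-1}$. ∎

**Lemma 4.2.** *Let $E\subset\mathbb R^{n+1}$, $\lambda_j\to0$ and $\sum g_j=\infty$, with $\lambda_j,g_j>0$. Suppose that, for each $j$, every supersolution $v\ge0$ near $\mathcal C_j$ with $v\ge\lambda_j$ on $E\cap\mathcal C_j$ satisfies $v\ge g_j$ in $\mathcal N_j$.*

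*Let $V$ be an open neighbourhood of $o$ and let $M>\lambda>0$. Then there is a neighbourhood $V'$ of $o$ such that every supersolution $v\ge0$ in $V$ with $v\ge M$ on $E\cap V$ satisfies $v\ge M-\lambda$ in $V'$.*

*Proof.* Choose $J$ with $\mathcal N_J\subset V$ and $\lambda_j\le\lambda$ for $j>J$. Suppose $j>J$ and $v\ge\ell$ in $\mathcal N_{j-1}$, where $\ell\le M-\lambda$. The hypothesis applied to $v-\ell$ gives $v\ge\ell+g_j$ in $\mathcal N_j$. Starting from $\ell=0$, the lower bound exceeds $M-\lambda$ after a number of steps independent of $v$. ∎

## 5. Proof of Theorem 1

In this section $a\equiv1$. Fix $\eta=\eta(n,p)\in(0,1)$ such that
$$\eta\le(\beta-1)/2,\qquad\eta^{p-2}\ge64\alpha^p\gamma,$$
which is possible since $p<2$. Put $c_0=2^{-\beta}\eta/16$.

### 5.1 A set that amplifies but is itself forgotten

**Lemma 5.1.** *Let $0<\lambda\le1$ and take a ladder (6) with $\varepsilon=c_0\lambda$. Let $k<N$, assume $w_kY_k\le\lambda/2$, and let $\Lambda\ge2$. There is a compact set $K\subset\overline B_1\times\{-T_k\}$ with the following properties.*

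- *(a) Let $v\ge0$ be a supersolution near $\overline B_1\times[-T_k,T_k]$ with $v\ge\lambda$ on $K$. If $v$ satisfies $(P_k)$, then it satisfies $(P_{k+1})$.*
- *(b) There is a bounded supersolution $z\ge0$ in $B_\Lambda\times\mathbb R$ with $z>1$ on $K$, with $z=0$ for $t\le-3T_k/2$, and with $z=w_k$ for $t\ge-T_k/2$.*

*Proof.* Write $w,Y,T$ for $w_k,Y_k,T_k$, and let $L=\tau(Y)$. Define
$$d(x)=4c_0w\min\{y,Y\}\in(0,\tfrac12],\qquad q_i(x)=\frac{2\operatorname{dist}(ix_1,\mathbb Z)}{d(x)},$$
$$K_i=\{x\in A_Y:q_i(x)\le1\}\times\{-T\}.$$
The periodic function $2\operatorname{dist}(\cdot,\mathbb Z)$ is uniformly distributed on $[0,1]$, and $d$ is continuous. Hence, as $i\to\infty$,
$$(1-q_i)_+\to d/2,\qquad(2-q_i)_+\to2d\qquad\text{weakly-star in }L^\infty.\tag{9}$$
We show that $K=K_i$ works for all large $i$.

*(a)* On $A_Y$ let $\zeta=(1-\tau(y)/L-1/y)_+$. This function takes values in $[0,1]$ and vanishes on $\partial A_Y$. Let $u_i$ solve (1) in the interior of $A_Y$ for $t>-T$, with lateral data $w(y-8)$ and initial data
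$$f_i=w(y-8)+\tfrac\lambda2\,\zeta\,(1-q_i)_+ .$$
We have $f_i\le\lambda$ everywhere, and $f_i=w(y-8)$ where $q_i\ge1$. So $v(\cdot,-T)\ge f_i$, and comparison gives $v\ge u_i$ for $t<T$.

By (9) and Lemma 2.1, $u_i$ converges locally uniformly to the solution $u$ with the same lateral data and with initial data $w(y-8)+\varepsilon wy\zeta$.

Let $U$ be the subsolution (4) with $\chi=0$ and $b(t)=1-(t+T)/(4T)\in[\frac12,1]$. The bracket in (4) is at most $-1$ on the lateral boundary and at most $y\zeta-1$ at $t=-T$. Therefore $u\ge U+\varepsilon w$.

On $A_{Y_{k+1}}$ we have $\tau(y)/L\le\frac14$, so the bracket is at least $(y-8)/4$. That is, $U\ge w_{k+1}(y-8)$ there. Hence, for all large $i$, independently of $v$,
$$v\ge u_i\ge w_{k+1}(y-8)\quad\text{on the compact set }\{8\le y\le Y_{k+1}\}\times[-T_{k+1},T_{k+1}].$$
For $y\le8$, the inequality in $(P_{k+1})$ follows from $v\ge0$.

*(b)* Take $\tilde\zeta\in C_c(B_2)$ with $0\le\tilde\zeta\le1$ and $\tilde\zeta=1$ on $\overline B_1$. Let $z_i$ solve (1) in $B_{2\Lambda}\times(-T,\infty)$ with zero lateral data and initial data $2\tilde\zeta(2-q_i)_+$. Then $z_i\ge2$ on $K_i$. By (9), the initial data converge weakly-star to
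$$4\tilde\zeta d\le2^{-\beta}\eta w\min\{y,Y\}.$$

Let $Z$ be the front of Lemma 3.2 with $\omega=\eta w$ and with $\tau(R)$ decreasing linearly from $L$ to $0$ on $[-T,-T/2]$. The rate of decrease is
$$2L/T=64\alpha^pw^{p-2}\le\omega^{p-2}/\gamma,$$
so $Z$ is a supersolution. By (5), $Z(\cdot,-T)\ge4\tilde\zeta d$ and $Z(\cdot,-T/2)\le\eta w/(\beta-1)\le w/2$. Comparison and Lemma 2.1 give $z_i(\cdot,-T/2)\le w$ on $\overline B_\Lambda$ for large $i$.

Fix such an $i$. By continuity there is $s\in(0,T/2)$ such that $z_i(x,-T+s)>1$ whenever $(x,-T)\in K_i$. Set
$$z(x,t)=\begin{cases}0,&t+s\le-T,\\ z_i(x,t+s),&-T<t+s\le-T/2,\\ w,&t+s>-T/2.\end{cases}$$
This function is lower semicontinuous, solves (1) on each of the three time intervals, and jumps only upwards. Comparison on the successive intervals shows that it is superparabolic. ∎

### 5.2 The basic cell

**Proposition 5.2.** *Let $m\in\mathbb N$, $\lambda=1/m$ and $\delta=2^{-m-2}$. There are a cell, a number $g\in(0,1]$ with $e\le\delta g$, and times $0<S_1<S_2<S_3<S$ with $S_3\ge mS_2$, such that the following holds. For every $\Lambda\ge2$ there is a compact set $K\subset\overline B_1\times(-S_2,-S_1)$ with these properties.*

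- *(a) Put $G=\overline B_\rho\times[-S,-S_3]$. Every supersolution $v\ge0$ near $\mathcal C$ with $v\ge\lambda$ on $G\cup K$ satisfies $v\ge g$ in $\mathcal N$.*
- *(b) There is a bounded supersolution $z\ge0$ in $B_\Lambda\times\mathbb R$ with $z>1$ on $K$. It vanishes for $t\le-S_2$ and equals a constant not exceeding $\delta g$ for $t\ge-S_1$.*

*Proof.* Let $\varepsilon=c_0\lambda$. Choose $y_*\ge32$ and $N\geq1$ such that
$$\frac8{\varepsilon y_*}\le\delta,\qquad\frac8\lambda(1+\varepsilon/4)^{-N}\le\delta .$$
This fixes $Y_0,\dots,Y_N$ in (6). For a large $Y\ge Y_0$, put $\rho=Y^{-1/\alpha}$ and $w_0=\lambda/(4Y)$, and define $g$ and $\mathcal N$ by (7). Then $\rho\le|x_*|/2$, and
$$e=\frac{y_*}Y=\frac8\lambda(1+\varepsilon/4)^{-N}g\le\delta g,\qquad\sum_{k<N}w_k\le\frac{4w_N}\varepsilon=\frac{8g}{\varepsilon y_*}\le\delta g.\tag{10}$$
For large $Y$ we have $w_kY_k\le\lambda/2$ for all $k\le N$, and in particular $g\le1$. With $S_0$ from Lemma 3.3, set
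$$S_1=T_{N-1}/2,\qquad S_2=3T_0/2,\qquad S_3=2mT_0,\qquad S=2S_3+S_0 .$$

Let $K$ be the union of the $N$ sets given by Lemma 5.1, and let $z$ be the sum of the corresponding functions. The intervals $[-3T_k/2,-T_k/2]$ are disjoint, so locally $z$ is one supersolution plus a constant. Together with (10), this proves (b).

For (a), by Lemma 5.1(a) and (7) it suffices to prove $(P_0)$. Put $\omega=2w_0=\lambda/(2Y)$. Lemma 3.3 gives
$$v(\cdot,-2S_3)\ge\omega(\min\{y,Y\}-1)\quad\text{on }\overline B_1.$$
Let $Z$ be the front of Lemma 3.2 with this $\omega$ and
$$R(t)=(\beta-1)Y\exp\big(-\gamma\omega^{p-2}(t+2S_3)\big),\qquad-2S_3\le t\le T_0 .$$
The number $\omega^{p-2}(T_0+2S_3)$ does not depend on $Y$, so $\min R\to\infty$ as $Y\to\infty$. Since $\phi'(0)=1$, we may fix $Y$ so large that $R\ge1$ and $Z\ge\omega y/2$ on $A_{Y_0}$ throughout this time interval.

By Lemma 3.2(ii), $Z-\omega$ is a subsolution in $B_1$. By (5), it lies below $v$ at $t=-2S_3$ and is nonpositive on $\partial B_1$. Hence $v\ge Z-\omega\ge w_0(y-2)$ on $A_{Y_0}\times[-T_0,T_0)$, which gives $(P_0)$. ∎

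### 5.3 The two sets

For $m=1,2,\dots$ in turn, list $\lceil1/g\rceil$ copies of the cell from Proposition 5.2. Within each block, the sum of the numbers $g$ lies in $[1,2]$. The resulting sequence of cells therefore satisfies
$$\lambda_j\to0,\qquad\sum g_j=\infty,\qquad\sum e_j\le\sum\delta_jg_j\le\tfrac12.\tag{11}$$
Place the cells according to (8). Writing $h_j=r_j^pS_{1,j}$, require also that
$$\mathcal C_{j+1}\subset\{|t|\le h_j/(j+2)\}.\tag{12}$$
Then take $K_j$ and $z_j$ from Proposition 5.2 with $\Lambda=2/r_j$, so that $z_j\circ\Phi_j^{-1}$ is defined on all of $Q$. Put
$$E_1=\{o\}\cup\bigcup_j\Phi_j(G_j),\qquad E_2=\{o\}\cup\bigcup_j\Phi_j(K_j).$$
These sets are compact and meet only at $o$. Property (c) follows from (12) and from $S_{3,j}/S_{2,j}\to\infty$.

**Irregularity for $Q\setminus E_1$.** By (11) and Lemma 4.1, $\mathcal W(F)<\infty$. By (F4), $o$ is irregular for $(B_1\setminus F)\times(-1,1)$. Since $E_1\subset F\times\mathbb R$, this cylinder is contained in $Q\setminus E_1$. By (F4) again, $o$ is irregular for $Q\setminus E_1$.

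**Irregularity for $Q\setminus E_2$.** Take $f\in C_c(Q)$ with $0\le f\le1$ and $f(o)=1$. For $J\ge1$ let
$$W_J=\mathbf 1_{\{t>-h_J/2\}}+\sum_{j\le J}z_j\circ\Phi_j^{-1}.$$
Locally at most one summand is nonconstant, so $W_J\ge0$ is superparabolic in $Q$. By (12) and Proposition 5.2(b), $W_J\ge1$ on $E_2$. Being lower semicontinuous, $W_J$ belongs to the upper Perron class of $f$ in $Q\setminus E_2$.

The points $(0,-h_J)$ lie in $Q\setminus E_2$ and tend to $o$. By (11),
$$\overline Hf(0,-h_J)\le W_J(0,-h_J)\le\tfrac12<f(o).$$
So $o$ is irregular.

**Regularity for $\Theta=Q\setminus(E_1\cup E_2)$.** We construct a barrier family as in [BBGP] and [K]. The functions
$$\psi_k=k\,\frac{p-1}p|x|^{p/(p-1)}+\frac n2k^{p-1}t^2$$
satisfy $\partial_t\psi_k-\Delta_p\psi_k=nk^{p-1}(t-1)\le0$ in $Q$. So $v_k=\underline H\psi_k$ is a solution in $\Theta$ with $v_k\ge\psi_k>0$. As $\psi_k\to\infty$ uniformly away from $o$, it remains only to prove that each $v_k$ tends to $0$ at $o$.

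Let $M=\max_{\overline Q}\psi_k$ and $0<\lambda<M$. Let $V\subset Q$ be an open neighbourhood of $o$ on which $\psi_k<\lambda$. Take any $u$ in the lower Perron class of $\psi_k$; then $u\le M$. Define
$$v=M-(u-\lambda)_+\ \text{ in }V\cap\Theta,\qquad v=M\ \text{ in }V\setminus\Theta.$$
The boundary condition on $u$ implies that $v=M$ near each point of $V\setminus\Theta$. So $v\ge0$ is superparabolic in $V$.

By Proposition 5.2(a) and (11), Lemma 4.2 applies with $E=E_1\cup E_2$. It gives $u\le2\lambda$ in $V'\cap\Theta$, where the neighbourhood $V'$ does not depend on $u$. Hence $v_k\le2\lambda$ there.

Since $\lambda$ was arbitrary, $(v_k)$ is a barrier family, and $o$ is regular by (F4). This proves Theorem 1. ∎

## 6. Proof of Theorem 3

The coefficient now takes over the role of the sets $K$. Take a ladder (6) with $0<|\varepsilon|\le\kappa/256$. Put $\rho=Y_0^{-1/\alpha}$, so that $e=y_*/Y_0$. Let $\chi_k$ be the tent function of height $1$ on $[-T_k,-T_k/2]$. The *cell coefficient* is
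$$a=1+256\,\varepsilon\sum_{k<N}\chi_k(t)\min\Big\{\frac{\tau(y)}{\tau(Y_k)},1\Big\}\quad\text{for }|x|\le1,\qquad a=1\quad\text{for }|x|>1 .$$
It is Lipschitz, satisfies $|a-1|\le256|\varepsilon|$ and $a_y/\varepsilon\ge0$, and equals $1$ for $t\ge-T_N$.

**Lemma 6.1.** *Consider (2) with the cell coefficient in the interior of $A_{Y_0}\times[-T_0,T_0]$. If $\varepsilon>0$, then $(P_0)$ implies $(P_N)$ for supersolutions. If $\varepsilon<0$, the same holds for subsolutions with both inequalities reversed.*

*Proof.* In step $k$, apply Lemma 3.1 with $w_k$, $Y_k$, $\chi_k$ and $b(-T_k)=0$. Since $\int\chi_k=T_k/4$, we have $|b|\le1$, and $b\ge\frac12$ on $[-T_k/2,T_k]$.

The bracket in (4) is nonpositive on the parabolic boundary of $A_{Y_k}\times[-T_k,T_k]$. It is at least $(y-8)/4$ on $A_{Y_{k+1}}\times[-T_{k+1},T_{k+1}]$. Comparison with $U$ therefore takes us from $k$ to $k+1$. ∎

When a sequence of such cells is placed according to (8), we put
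$$\Omega=B_1\setminus F,\qquad a=1+\sum_j(a_j\circ\Phi_j^{-1}-1).$$
The $j$th summand vanishes outside $\mathcal C_j\setminus\mathcal N_j$, and these sets are disjoint. So $|a-1|\le\kappa$, and $a$ is continuous away from $o$. It is also continuous at $o$ if $\varepsilon_j\to0$.

### 6.1 Proof of (i)

For $m\in\mathbb N$ take
$$\lambda=1/m,\quad\varepsilon=\kappa/(256m),\quad y_*=32,\quad w_0=\lambda/(2Y_0),\quad S=T_0+S_0,$$
where $S_0$ comes from Lemma 3.3 with $Y=Y_0$. Let $v\ge0$ be a supersolution near $\mathcal C$ with $v\ge\lambda$ on $\overline B_\rho\times[-S,S]$. Lemmas 3.3 and 6.1 give
$$v\ge g=\tfrac\lambda4(1+\varepsilon/4)^Ne\quad\text{in }\mathcal N .$$
The choice $v\equiv\lambda$ shows that $g\le1$. Fix $N$ so large that $e\le2^{-m}g$.

Later cells will alter the coefficient near $(x_*,0)$, so we need a bound that survives such changes. Take balls $B'\Subset B$ centred at $x_*$ with $\overline B\times\{0\}\subset\mathcal N$. Take $\varphi$ with $0\le\varphi\le g$, $\varphi=g$ on $B'$, $\varphi=0$ on $\partial B$ and $\Delta_p\varphi\ge-C$. For example, $\varphi$ can be radially decreasing about $x_*$, with $|\varphi'|^{p-1}$ a smooth bump. Choose $0<h<T_N$ with $2Ch\le g/2$, and put $\mathcal N'=B'\times(-h,h)$.

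Suppose that $a$ is changed arbitrarily in $\mathcal N'$. The comparisons above remain valid up to time $-h$, so $v(\cdot,-h)\ge g$ in $B$. The function $\varphi-C(t+h)$ is a subsolution in $B\times(-h,h)$, because $a=1$ wherever $\nabla\varphi\ne0$. Hence $v\ge g/2$ in $\mathcal N'$.

Use $\mathcal N'$ as the neighbourhood of the cell. List $\lceil1/g\rceil$ copies for each $m$, and place them according to (8). Then $\sum e_j<\infty$, so $\mathcal W(\Omega^c)<\infty$ by Lemma 4.1. Also $\sum g_j/2=\infty$ and $\lambda_j\to0$, so Lemma 4.2 applies to (2) with $E=F\times\mathbb R$.

Let $u$ be the solution with smooth data $f$, let $l>f(o)$, and take a cylinder $V\subset Q$ about $o$ on which $f\le l$. Then $(u-l)_+$, extended by zero across $F\times\mathbb R$, is a weak subsolution in $V$. This standard fact (see [GLL]) follows by multiplying the test function by $\min\{(u-l)_+/s,1\}$ and letting $s\to0$.

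Apply Lemma 4.2 to $M-(u-l)_+$ with $M$ large. It shows that $(u-l)_+\to0$ at $o$. Hence the upper limit of $u$ at $o$ is at most $f(o)$. The same argument for $-u$ proves that $o$ is regular. ∎

### 6.2 Proof of (ii)

Now take $\varepsilon<0$, $w_0=2/Y_0$ and $S=T_0$, and put
$$\delta=18/y_*+2(1+\varepsilon/4)^N.$$

**Lemma 6.2.** *Fix such a cell and $h>0$. For every sufficiently small $R>0$ there is $r_0>0$ with the following property. Place the cell at a scale $r<r_0$, and let $B^*$ be the image of $\overline B_\rho$. Let $0\le u\le1$ be a finite-energy solution of (2), with the placed cell coefficient, in $(B_{3R}\setminus B^*)\times(-h,h)$. If $u\le\ell$ on $\{R/2\le|x|\le2R\}\times(-h,h)$, then*
$$u(o)\le\ell+\delta e.$$

*Proof.* We have $\Delta_p|x|^{-1}=-(n+1-2p)|x|^{1-2p}$ and $n+1-2p>0$. Let $x_0=-rx_*$ be the centre of $B^*$. Since $a\ge\frac12$ and $a_y\le0$, the function $\ell+\mu(t)/|x-x_0|$ is a supersolution in $0<|x-x_0|<1$ whenever $\mu'\ge-c\mu^{p-1}$, where $c=(n+1-2p)/2$.

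Let $\mu$ decrease from $R$ at time $-h$ to $r\rho$, and then stay constant. If $R$ is small, this takes less time than $h/2$, whatever the value of $r\le R/2$. Compare in $r\rho<|x-x_0|<R$. In the variables of the unplaced cell, the result is
$$u\le\ell+\rho/|x|\qquad\text{for }\rho<|x|<R/r,\quad|t|<h/(2r^p).$$

We continue in these variables. Fix $R_1>1$ with $\rho/R_1\le w_0$. On $\rho\le|x|\le R_1$, the function $\psi=2y/(y+Y_0)$ is positive, increasing and strictly concave in $y$. It equals $1$ on $|x|=\rho$ and satisfies $\psi\le w_0y$.

Compare $u$ with the separable supersolution $\ell+w_0+\mu(t)\psi$. Here $\mu$ decreases from $1/\min\psi$ to $1$ on an interval ending at $-T_0$, and is constant afterwards. The length of that interval does not depend on $r$, so the comparison is legitimate for small $r$. It gives
$$u-\ell-9w_0\le w_0(y-8)\quad\text{on }A_{Y_0}\times[-T_0,T_0).$$
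By Lemma 6.1, $u(x_*,0)\le\ell+9w_0+w_Ny_*=\ell+\delta e$. ∎

Fix $f\in C_c^\infty(Q)$ with $0\le f\le1$ and $f=1$ on $\frac12Q$. Each pair consisting of an open subset of $B_1$ and a coefficient determines a solution $0\le u\le1$ with data $f$.

**Lemma 6.3.** *Fix a pair $(D,a)$ with solution $u$. Let $\tilde u$ be the solution for any pair that agrees with $(D,a)$ for $|x|>2r$. As $r\to0$, $\tilde u\to u$ locally uniformly in $(D\setminus\{0\})\times(-1,1)$, uniformly over all such pairs.*

*Proof.* Let $\zeta(x)$ be a cutoff that vanishes on $B_{3r}$, equals $1$ outside $B_{4r}$, and satisfies $|\nabla\zeta|\le C/r$. Test the difference of the equations with $(u-\tilde u)\zeta^p$. For $p\le2$, the field $\mathcal A(\xi)=|\xi|^{p-2}\xi$ satisfies
$$|\mathcal A(\xi)-\mathcal A(\xi')|^{p'}\le C\,(\mathcal A(\xi)-\mathcal A(\xi'))\cdot(\xi-\xi').$$
So Young's inequality and $|u-\tilde u|\le1$ give
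$$\sup_t\int_D(u-\tilde u)^2\zeta^p\,dx\le C\int|\nabla\zeta|^p\,dx\le Cr^{n-p}.$$
Since $p<n$, the claim follows from the uniform Hölder estimates (F2). ∎

For $m\in\mathbb N$ take $\varepsilon=-\kappa/(256m)$, and choose $y_*$ and $N$ so that $\delta\le2^{-m-3}$. List $\lceil1/e\rceil$ copies of this cell. The resulting sequence satisfies
$$\sum e_j=\infty,\qquad\sum\delta_je_j\le\tfrac14.\tag{13}$$

We choose the scales inductively. Let $D_j$ be $B_1$ with the first $j$ balls removed, and let $a^{(j)}$ be the coefficient formed from the first $j$ cells. Let $u_j$ be the corresponding solution and put $\ell_j=u_j(o)$. Thus $u_0=0$ and $\ell_0=0$.

Suppose that $j\ge0$ cells have been placed. Choose $0<h<1/(j+2)$ such that $\overline B_h\subset D_j$, $a^{(j)}=1$ for $|t|\le h$, and $u_j\le\ell_j+2^{-j-5}$ on $\overline B_h\times[-h,h]$. Choose $R_j\le h/3$ as in Lemma 6.2 for the next cell.

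By Lemma 6.3 we can take $r_{j+1}$ so small that (8) holds, Lemma 6.2 applies, and
$$\tilde u\le\ell_j+2^{-j-4}\quad\text{on }\{R_j/2\le|x|\le2R_j\}\times[-h,h]\tag{14}$$
for every pair that agrees with $(D_j,a^{(j)})$ for $|x|>2r_{j+1}$. Applying (14) and Lemma 6.2 to $u_{j+1}$ gives
$$\ell_{j+1}\le\ell_j+2^{-j-4}+\delta_{j+1}e_{j+1}.$$
By (13), $\ell_j+2^{-j-4}\le\frac18+\frac14$ for every $j$.

The final pair $(\Omega,a)$ is admissible in (14) for every $j$. Its solution therefore satisfies $u(x,0)\le\frac38$ on the spheres $|x|=R_j$, and $R_j\to0$. Since $f(o)=1$, the point $o$ is irregular. By (13) and Lemma 4.1, $\mathcal W(\Omega^c)=\infty$. This proves (ii).

### 6.3 The larger exponent

Let $p<p_c$, so that $\theta<1$. Keep $\varepsilon=-\kappa/256$ fixed, and take $y_*=2^N$ with $N\ge5$. Then $\delta\le20(1+\varepsilon/4)^N$, and
$$Y_0^{1-\theta}\le2\tau(Y_0)=2\cdot4^N\tau(Y_N)\le2^{\alpha+1}8^N.$$
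Hence $e\ge1/Y_0\ge C^{-N}$ for some $C=C(n,p)>1$. Choose $\nu>0$ with $(1+\varepsilon/4)C^\nu<1$. Then $\delta e^{-\nu}\to0$ as $N\to\infty$.

For each $m$ choose $N$ with $\delta\le2^{-m-3}e^\nu$, and list $\lceil e^{-1-\nu}\rceil$ copies of the cell. Then $\sum\delta_je_j\le\frac14$, so the induction above again makes $o$ irregular. Moreover $\sum e_j^{1+\nu}=\infty$. By Lemma 4.1, $\mathcal W_q(\Omega^c)=\infty$ for $q=(1+\nu)/(p-1)$. This completes the proof of Theorem 3. ∎
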